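\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\rme{{\rm e}}
\def\rmi{{\rm i}}
\def\rmd{{\rm d}}
\def\C{\mathbb{C}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\dv{\mathop{\rm div}\nolimits}

\begin{document}

\begin{center}
{\bf\LARGE Classification of $D$-term strings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all smooth, geodesically complete, supersymmetric configurations of static parallel strings with non-compact transverse space in $d=4$, $N=1$ supergravity with one charged Higgs field and a constant Fayet--Iliopoulos term $\xi$. We assume no rotational symmetry and no boundary condition, and the K\"ahler potential need not be minimal. The total winding number $n$ obeys $n\xi\le M_P^2$. Below this bound there is exactly one solution for each choice of $n$ points in the plane, so Taubes' theorem survives the coupling to gravity. At the bound, space ends in a cylinder whose radius is at least $M_P/g\xi$, for every K\"ahler potential considered. Equality holds exactly when all the strings coincide. Every larger radius occurs exactly once for every other configuration. The main tool is an identity that writes the second variation of the BPS problem, including its negative gravitational term, as a sum of squares.
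\end{abstract}

\tableofcontents

\section{Introduction}

Dvali, Kallosh and Van Proeyen \cite{DKV} showed that the rotationally symmetric BPS cosmic string preserves half of the supersymmetry of $N=1$ supergravity with a constant Fayet--Iliopoulos (FI) term. They solved its equations near the core and far from it. The energy and stability of this $D$-term string were studied further in \cite{CSV}. It is natural to ask for all supersymmetric strings of the theory. Without gravity the answer is Taubes' theorem \cite{Taubes}: any $n$ points of the plane are the zeros of exactly one finite-energy vortex solution.

With gravity, part of the answer is known for the minimal K\"ahler potential. Linet \cite{Linet88} and Comtet and Gibbons \cite{CG} reduced the problem to one elliptic equation. It contains a harmonic function, usually taken to be a constant $\log\lambda$. Rotationally symmetric solutions were analysed in \cite{Linet90,KK,CHMY}; they include an asymptotically cylindrical one at $n\xi=M_P^2$. Yang \cite{Yang} constructed multi-centre solutions for large $\lambda$ and found that their completeness requires $n\xi\le M_P^2$. Han and Sohn \cite{HS} removed the restriction on $\lambda$ for $n\xi<M_P^2$.

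Uniqueness is harder, because gravity spoils the monotonicity on which Taubes' proof rests. The first uniqueness theorem without a symmetry assumption is that of \'Alvarez-C\'onsul, Garcia-Fernandez, Garc\'{\i}a-Prada, Pingali and Yao \cite{stages}, and it concerns a compact transverse space. To our knowledge, uniqueness has remained open for the non-compact spaces that describe cosmic strings. So has the exact range of existence at $n\xi=M_P^2$.

We will settle both questions. Put $\kappa=\xi/M_P^2$ and measure lengths in units of $(g\sqrt\xi)^{-1}$, where $g$ is the gauge coupling. By a \emph{string} we mean a smooth supersymmetric configuration on $\mathbb{R}^{1,1}\times\Sigma$, other than a vacuum, with $\Sigma$ connected, oriented, complete and non-compact. The class of K\"ahler potentials is specified in section~\ref{s:bps}.

\medskip\noindent{\bf Theorem.} {\it
\begin{enumerate}
\item[(a)] For every string, $\Sigma$ is conformal to $\C$. The zeros of the Higgs field are the roots of a monic polynomial $P(z)$ of degree $n$, with $1\le n\le1/\kappa$. The tension is $2\pi n\xi$. At infinity the $D$-term tends to zero and the metric is asymptotic to $\lambda|P|^{-2\kappa}|\rmd z|^2$ for a constant $\lambda>0$.
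\item[(b)] If $\kappa n<1$, every pair $(P,\lambda)$ belongs to exactly one string, up to gauge transformations.
\item[(c)] Let $\kappa n=1$. If $P$ has at least two distinct roots, a string exists if and only if $\lambda>n$, and it is unique up to gauge transformations. If $P=(z-p)^n$, a string exists if and only if $\lambda=n$. It is then rotationally symmetric, and unique up to gauge transformations and rescalings of the coordinate $z-p$.
\end{enumerate}}

\noindent In physical units the possibilities are as follows.
\begin{center}
\begin{tabular}{lcl}
$n\xi<M_P^2$ & $\leftrightarrow$ & cone of deficit angle $2\pi n\xi/M_P^2$\\
$n\xi=M_P^2$, one centre & $\leftrightarrow$ & cylinder of radius $M_P/g\xi$\\
$n\xi=M_P^2$, several centres & $\leftrightarrow$ & cylinder of any radius $>M_P/g\xi$\\
$n\xi>M_P^2$ & $\leftrightarrow$ & no string
\end{tabular}
\end{center}

Already for the model of \cite{DKV}, the new statements are the uniqueness in (b) and (c), the exact threshold for multi-centre solutions in (c), and the derivation of (a) from completeness alone. The existence statement in (b) and the symmetric solution in (c) are known for that model. We include short proofs of them because our K\"ahler potential is more general.

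The identity of section~\ref{s:squares} is suggested by the moment map description of gravitating vortices on compact surfaces \cite{AGGP,FPY}, where the linearized system is a sum of squares. We obtain a version for a single second-order operator on a non-compact surface. In this form it yields a maximum principle, and our global arguments rest on that.

\section{Unbroken supersymmetry without rotational symmetry}\label{s:bps}

The model has one vector multiplet with constant kinetic function, one chiral field $\phi$ of unit charge, and no superpotential. We take $\phi$ dimensionless and write the K\"ahler potential as $\xi k(\rho)$, with $\rho=|\phi|^2$ and $k$ smooth on an interval $[0,\rho_{\max})$. Define
\begin{equation}
\mu=\rho k'(\rho)\,,\qquad s=1-\mu\,,\qquad m=\rho\mu'(\rho)\,.
\end{equation}
The K\"ahler metric is $\xi\mu'$, so $\mu'>0$, and the $D$-term is $D=g\xi s$. We assume that there is a supersymmetric vacuum. We scale $\phi$ so that it lies at $\rho=1$, normalize $k(1)=0$, and write $m_1=m(1)$. Our only further assumption is that $m$ is bounded away from zero for $\rho\ge1$, so that the gauge orbits do not shrink at large field. The model of \cite{DKV} has $k=\rho-1$ and $\mu=m=\rho$.

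The metric is $-(\rmd x^0)^2+(\rmd x^3)^2+\rmd s^2_\Sigma$, and the fields $\phi$ and $A=gW$ are defined on $\Sigma$. We write $\hat\partial=\partial-\rmi A$ and $F=\rmd A$. The fermion variations \cite{DKV,BDKV} vanish when
\begin{gather}
\gamma^i\hat\partial_i\phi\,\epsilon_R=0\,,\qquad
(\gamma^{12}F_{12}+\rmi\gamma_5s)\epsilon=0\,,\nonumber\\
\left(\partial_\nu+\tfrac14\omega_\nu{}^{ab}\gamma_{ab}+\tfrac12\rmi A^B_\nu\right)\epsilon_L=0\,,\qquad
A^B=\kappa\left[A+\mu\,(\rmd\arg\phi-A)\right].
\end{gather}

If $s\equiv0$, the configuration is a vacuum. Otherwise the gaugino equation imposes $\gamma^{12}\epsilon=\mp\rmi\gamma_5\epsilon$ at some point, and the gravitino equation carries this projection to every point. We orient $\Sigma$ so that the upper sign holds. The first two equations become
\begin{equation}\label{vortex}
(\hat\partial_1+\rmi\hat\partial_2)\phi=0\,,\qquad F_{12}=s\,.
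\end{equation}
The gravitino equation involves an abelian connection. This connection is flat when $(\rmd A^B)_{12}$ equals the Gauss curvature $K$ of $\Sigma$. Flatness is necessary for a Killing spinor. On a simply connected $\Sigma$ it is also sufficient, and two real supercharges are then unbroken.

If $\phi\equiv0$, then $K=\kappa$ and $\Sigma$ is compact by Myers' theorem. For a string, therefore, $\phi$ is a non-zero holomorphic section, with isolated zeros $p_j$ that we list with multiplicity. Put $u=\log\rho$. The first equation in \eqref{vortex} gives $\rmd\arg\phi-A=\frac12*\rmd u$, and the conditions for unbroken supersymmetry become
\begin{align}
\Delta u&=-2s+4\pi\sum_j\delta_{p_j}\,,\label{ueq}\\
K&=\kappa T\,,\qquad T\equiv s^2+\tfrac12m|\nabla u|^2=s+\tfrac12\Delta k\,.\label{Keq}
\end{align}
Here $T$ is smooth and $g^2\xi^2T$ is the energy density, so the tension is $\xi\int T$. The symbols $\nabla$ and $\Delta$, and integrals with no measure shown, refer to the metric of $\Sigma$.

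\section{Energy and behaviour at infinity}\label{s:inf}

In this section we prove part (a). By \eqref{Keq}, $K\ge0$ and $K\not\equiv0$. A complete non-compact surface with this property is conformal to $\C$ and has $\int K\le2\pi$ \cite{CV,Huber}. In particular the tension is finite. We write
\[
\rmd s_\Sigma^2=\Omega\,|\rmd z|^2\,,\qquad z=r\rme^{\rmi\theta}\,,\qquad t=\log r\,,
\]
and use $\Delta_0$ and $\partial$ for the Euclidean Laplacian and gradient. Since the Dirichlet integral is conformally invariant, there are compactly supported cut-off functions $\eta_i\uparrow1$ with $\int|\nabla\eta_i|^2\to0$.

\paragraph{The Higgs field.}
The function $u_+=\max(u,0)$ is subharmonic. Its Dirichlet integral is finite, because $\int T<\infty$ and $m$ is bounded below where $u>0$. Testing the non-negative measure $\Delta u_+$ with $\eta_i$ shows that it vanishes. So $u_+$ is a non-negative harmonic function on $\C$, hence a constant, and \eqref{ueq} excludes a positive constant. By the strong maximum principle, $u<0$ and $0<s\le1$.

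On $0\le\rho\le1$ we have $\mu^2\le Cm$, so $|\nabla k|^2\le CT$. Testing the last equality of \eqref{Keq} with $\eta_i$ therefore gives
\begin{equation}\label{flux}
2\pi\Phi\equiv\int s=\int T\le2\pi/\kappa\,.
\end{equation}
Let $n(r)$ count the zeros in $|z|<r$. By \eqref{ueq}, the average of $u$ over a circle has $t$-derivative at least $2n(r)-2\Phi$. Since $u<0$, the total number $n$ of zeros is at most $\Phi$. Define
\begin{equation}
P=\prod_{j=1}^n(z-p_j)\,,\qquad v=u-\log|P|^2\,.
\end{equation}
The function $v$ is smooth and bounded above, and $\Delta v=-2s$.

\paragraph{The metric.}
Equation \eqref{Keq} says that $\log\Omega-\kappa(v-k)$ is harmonic. Write it as $2\Re\sigma$ with $\sigma$ entire. Then $\Omega\le C|\rme^\sigma|^2$, so the flat metric $|\rme^\sigma\rmd z|^2$ is complete. A primitive of $\rme^\sigma$ is a local isometry from this metric to the Euclidean plane. It is therefore a covering, hence an affine map, and $\sigma$ is constant. We obtain
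\begin{equation}\label{Omega}
\Omega=\lambda\,\rme^{\kappa(v-k)}=\lambda|P|^{-2\kappa}E(u)\,,\qquad E(u)=\rme^{\kappa(u-k(\rme^u))}\,.
\end{equation}
Since $E'=\kappa sE$, the function $E$ increases from $0$ to $1$ on $u\le0$. The remaining equation is
\begin{equation}\label{master}
-\Delta_0v=2s\Omega=2\lambda\,\rme^{\kappa v}H(\rho)\,,\qquad H=s\,\rme^{-\kappa k}\,,\qquad \rho=|P|^2\rme^v\,.
\end{equation}
Note that $H$ is non-negative and decreasing on $[0,1]$.

\paragraph{The flux.}
The function $s\Omega$ is bounded and integrable on $\C$. The standard estimate for the logarithmic potential of such a density (as in \cite{CL}) gives, uniformly in $\theta$,
\[
I(z)\equiv\frac1\pi\int\log\frac{|z-y|}{1+|y|}\,(s\Omega)(y)\,\rmd^2y=(2\Phi+o(1))\log r\,.
\]
The harmonic function $v+I$ is at most $C\log r$ for large $r$, so it is constant. Hence $u/\log r\to2(n-\Phi)$.

If $\Phi>n$, then $s\to1$ and $K\ge\kappa/2$ outside a compact set. A long geodesic in that region cannot be minimizing, whereas a complete non-compact surface contains a minimizing ray. Therefore $\Phi=n$. By \eqref{flux}, the tension is $2\pi n\xi$ and
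\begin{equation}
0<\beta\equiv\kappa n\le1\,.
\end{equation}

\paragraph{The boundary condition.}
Let the disc $r<r_0$ contain all the zeros. Outside it, $u$ is superharmonic and $o(\log r)$. Applying the minimum principle to $u+\varepsilon\log(r/r_0)$ and letting $\varepsilon\to0$, we find
\begin{equation}\label{minp}
u\ge\min_{r=r_0}u\qquad\text{for }r\ge r_0\,.
\end{equation}
So $\Omega$ is comparable to $r^{-2\beta}$ at infinity. On the disc of centre $z$ and Euclidean radius $\frac12|z|^\beta$, the metric is then uniformly comparable, after rescaling, to that of the Euclidean unit disc. Interior elliptic estimates thus hold with uniform constants. In particular $u$ is uniformly Lipschitz near infinity, and $\int s<\infty$ forces $u\to0$. With \eqref{Omega}, this proves (a).

Conversely, let $\kappa n\le1$, and let $v$ be a smooth solution of \eqref{master} with $u\le0$ and $u$ bounded below near infinity. Then the metric \eqref{Omega} is complete, and $\phi=P\rme^{v/2}$, $A=-\frac12*\rmd v$ define a string. We call such a $v$ a string with data $(P,\lambda)$.

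\paragraph{Decay.}
Suppose that $h\to0$ and $\Delta h=ch$ near infinity, with $c$ bounded and $c\ge m_1$. Let $d(r)=\int_1^r\varrho^{-\beta}\rmd\varrho$. Since $\Delta_0\rme^{-ad}\le a^2r^{-2\beta}\rme^{-ad}$, the function $\rme^{-ad}$ is a barrier for small $a>0$. With the interior estimates this gives $|h|+|\nabla h|\le C\rme^{-ad}$. Hence, for some $\alpha>0$,
\begin{equation}\label{decay}
|h|+r|\partial h|+r^2\Omega|h|=O(r^{-\alpha})\,.
\end{equation}
This applies to $h=u$, for which $c=-2s/u\to2m_1$.

\section{The second variation as a sum of squares}\label{s:squares}

Linearizing \eqref{master} gives the operator $-\Delta+2m-2\kappa s^2$. The last term is due to gravity, and it makes the potential negative near every zero of $\phi$. We show that the operator is nevertheless positive, with one exception. Call $P$ \emph{exceptional} if $\kappa n=1$ and $P=(z-p)^n$.

We will need a slightly more general setting. Let $\Omega$ be any smooth conformal factor comparable to $r^{-2\beta}$ at infinity. Let $u=v+\log|P|^2\le0$ satisfy $\Delta v=-2s$ in this metric, with $u\to0$. Assume that for a constant $\kappa'\ge0$
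\begin{equation}\label{Kineq}
K\ge\kappa'T\,,
\end{equation}
and put
\begin{equation}
L=-\Delta+V\,,\qquad V=2m-2\kappa's^2\,.
\end{equation}

\medskip\noindent{\bf Lemma 1.} {\it If $P$ is not exceptional, there is a smooth function $\zeta$ with
\begin{equation}\label{zeta}
1\le\zeta\le C\,,\qquad L\zeta\ge m_1\,.
\end{equation}
Moreover, $\sup|w|\le C\sup|Lw|$ for every smooth $w$ that tends to zero at infinity.}
\medskip

To prove this, suppose first that $\kappa'>0$, and let $h$ be a smooth function that satisfies \eqref{decay}. Define a vector field $X$ by
\begin{equation}
X=\nabla\psi\,,\qquad\Delta\psi=2\kappa'sh\,,
\end{equation}
where $\psi$ is the logarithmic potential. Its Euclidean source is $O(r^{-2-\alpha})$, so $|\partial\psi|=O(1/r)$. Thus $|X|=O(r^{\beta-1})$ is bounded.

Let $S$ be the traceless part of $\nabla^2\psi$. Bochner's formula reads
\begin{equation}\label{boch}
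|S|^2+K|X|^2=2\kappa'^2s^2h^2+\dv\left(SX-\kappa'shX\right).
\end{equation}
Consider the non-negative function
\begin{align}
\mathcal R={}&|\nabla h+sX|^2+\frac m2\left[(2h-X\cdot\nabla u)^2+(X\times\nabla u)^2\right]\nonumber\\
&+\frac1{\kappa'}\left[|S|^2+(K-\kappa'T)|X|^2\right].\label{R}
\end{align}
Since $\nabla s=-m\nabla u$, the first line equals
\[
|\nabla h|^2+2mh^2+2X\cdot\nabla(sh)+T|X|^2\,.
\]
The terms $T|X|^2$ cancel between the two lines. Using \eqref{boch} and $X\cdot\nabla(sh)=\dv(shX)-2\kappa's^2h^2$, we obtain
\begin{equation}\label{pointwise}
\mathcal R=|\nabla h|^2+Vh^2+\dv\left(shX+\kappa'^{-1}SX\right).
\end{equation}

Multiply by $\eta_i^2$ and integrate. The divergence contributes at most
\[
C\,\|\nabla\eta_i\|_2\left(\|h\|_2+\|\eta_iS\|_2\right).
\]
As $\mathcal R\ge|S|^2/\kappa'$, this shows first that $S\in L^2$, and then that the contribution tends to zero. Therefore
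\begin{equation}\label{squares}
\int\left(|\nabla h|^2+2mh^2-2\kappa's^2h^2\right)=\int\mathcal R\ \ge0\,.
\end{equation}

If the integral vanishes, then
\begin{equation}\label{equality}
S=0\,,\qquad X\cdot\nabla u=2h\,,\qquad X\times\nabla u=0\,.
\end{equation}
The first equation says that the component $X^z=2\Omega^{-1}\partial_{\bar z}\psi$ is an entire function, and we know that it is $O(r^{2\beta-1})$. The other two give $|X||\nabla u|=2|h|$. Since $|\nabla u|$ diverges at the roots of $P$, the function $X^z$ vanishes at each root.

For $\beta<1$, $X^z$ is constant and hence zero. For $\beta=1$ it has degree at most one, so it is zero if $P$ has two distinct roots. Thus $X=0$, and so $h=0$, unless $P$ is exceptional. For $\kappa'=0$ the left side of \eqref{squares} is evidently positive for $h\neq0$.

Since $V\to2m_1$, the $L^2$ spectrum of $L$ below $2m_1$ consists of eigenvalues. An eigenfunction with eigenvalue $\le0$ would tend to zero by the interior estimates. It would then satisfy \eqref{decay}, contrary to what we have just shown. So $L$ has a positive lower bound on $L^2$.

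Choose a smooth, compactly supported $\chi\ge0$ with $V+\chi\ge m_1$. The function $L^{-1}\chi$ is non-negative, as one sees by testing its equation with its negative part. It is bounded by the interior estimates. Then $\zeta=1+L^{-1}\chi$ satisfies \eqref{zeta}. Finally, at a positive maximum of $w/\zeta$ we have $Lw\ge m_1w/\zeta$. Applying this to $\pm w$ completes the proof of the lemma.

\section{Existence}\label{s:exist}

By a \emph{subsolution} we mean a locally Lipschitz function $v_-$ that satisfies \eqref{master} weakly with $\le$ in place of the first equality, and for which $u_-=v_-+\log|P|^2$ is non-positive and bounded below near infinity. Subsolutions are also the method of \cite{Yang,HS}.

\medskip\noindent{\bf Lemma 2.} {\it Let $\kappa n\le1$ and let $P$ be non-exceptional. Above every subsolution there is a string with the same data.}
\medskip

Extend $H$ by zero to $\rho>1$. Consider \eqref{master} on a disc containing the roots, with $u=0$ on the boundary. The right side is at most $2\lambda|P|^{-2\kappa}$. This function is in $L^q$ for some $q>1$, because every root has multiplicity less than $1/\kappa$. The solution $v_+$ of $-\Delta_0v_+=2\lambda|P|^{-2\kappa}$ with the same boundary values is therefore a continuous supersolution, and $v_+\ge v_-$ by comparison.

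Monotone iteration gives a solution between $v_-$ and $v_+$. It has $u\le0$, since $u$ is harmonic where it is positive. Consequently it also lies below the function $v_+$ of every smaller disc containing the roots. As the discs exhaust $\C$, the solutions are thus locally bounded, and a subsequence converges to a smooth solution with $u_-\le u\le0$. This is a string, and the lemma is proved.

We now construct a subsolution. Fix $c>\kappa n^2$ and $\delta>0$, and let $U(t)<0$ solve
\begin{equation}\label{U}
U'=2\sqrt{c\,(1-E(U))/\kappa}\,,\qquad\text{so that}\qquad U''=-2c\,\rme^{\kappa U}H(\rme^U)\,.
\end{equation}
Since $1-E$ vanishes quadratically at $0$, the solution exists for all $t$ and increases from $-\infty$ to $0$. Its slope decreases from $2\sqrt{c/\kappa}>2n$ to $0$.

Take $r_0$ so large that $|P|^2\le\rme^\delta r^{2n}$ for $r\ge r_0$. Translate $U$ so that $U'(\log r_0)=2n$. Put
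\begin{equation}
v_-=U(\log r)-2n\log r-\delta\qquad(r\ge r_0)\,,
\end{equation}
and extend $v_-$ as a constant to $r\le r_0$. This function is $C^1$, and $u_-\to-\delta$ at infinity.

Outside the disc, $\rho_-=\rme^{u_-}\le\rme^U<1$. Inside, $\rho_-<1$ by the maximum modulus principle, and the required inequality holds because $\Delta_0v_-=0$. Outside, the monotonicity of $H$ gives
\[
-\Delta_0v_-=2c\,\rme^{\kappa\delta}r^{2\beta-2}\rme^{\kappa v_-}H(\rme^U)\le2c\,\rme^{\kappa\delta}r_0^{2\beta-2}\,\rme^{\kappa v_-}H(\rho_-)\,.
\]
So $v_-$ is a subsolution whenever
\begin{equation}
\lambda\ge c\,\rme^{\kappa\delta}r_0^{2\beta-2}\,.
\end{equation}
For $\beta<1$ this holds for any $\lambda>0$ once $r_0$ is large. For $\beta=1$ we have $\kappa n^2=n$, and it holds for any $\lambda>n$ with suitable $c$ and $\delta$. This proves existence in (b), and in (c) for non-exceptional $P$.

\section{Do the zeros determine the string?}\label{s:unique}

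Lemma 1 shows that every non-exceptional string is isolated. To get uniqueness we turn off the back-reaction along a path on which \eqref{Kineq} continues to hold.

Let $v_1$ and $v_2$ be strings with the same non-exceptional data. Their maximum is a subsolution, so Lemma 2 gives a string $\bar v\ge v_1,v_2$. It suffices to show that $w_*=v_1-\bar v$ vanishes, since the same argument then applies to $v_2$. We know that $w_*\le0$ and that $w_*\to0$ at infinity.

Barred quantities refer to $\bar v$, and unbarred ones to $v=\bar v+w$. For $0\le\tau\le1$ consider the equation
\begin{equation}\label{G}
G_\tau(w)\equiv-\bar\Delta w+2\bar s-2sJ^\tau=0\,,\qquad
J=\rme^{\kappa\left(w-k(\bar\rho\,\rme^w)+k(\bar\rho)\right)}\,.
\end{equation}
For $\inf w_*\le w\le\varepsilon_0$, with $\varepsilon_0>0$ small, the function $sJ^\tau$ and its derivatives in $(w,\tau)$ are bounded uniformly on $\C$. We have $\partial_w\log J=\kappa s$. So $J\le1$ for $w\le0$, and $G_\tau(w)$ is then non-decreasing in $\tau$. Also $G_\tau(0)=0$ and $G_\tau(w_*)\le G_1(w_*)=0$.

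We apply monotone iteration with $(-\bar\Delta+M)^{-1}$, for a large constant $M$, in the space of continuous functions vanishing at infinity. Starting from $w_*$, it gives the least solution $w_\tau$ of \eqref{G} with $w_*\le w_\tau\le0$. This solution lies below every supersolution with values between $w_*$ and $\varepsilon_0$. In particular $w_\tau$ is non-increasing in $\tau$.

At one end, $w_1=w_*$. At the other, $\bar\Delta w_0=2(\bar s-s)\le0$. Thus $w_0$ is superharmonic and vanishes at infinity, which forces $w_0=0$.

\paragraph{Positivity along the path.}
Equation \eqref{G} says that $\Delta v=-2s$ in the metric
\[
\Omega_\tau=\bar\Omega J^\tau=\bar\Omega^{1-\tau}\left(\lambda\rme^{\kappa(v-k)}\right)^\tau\,.
\]
This metric is smooth and comparable to $\bar\Omega$. Taking $-\frac12\Delta_0\log$ of it gives
\begin{equation}
K_\tau\Omega_\tau=(1-\tau)\bar K\bar\Omega+\tau\kappa\,T_\tau\Omega_\tau\,,
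\end{equation}
where $T_\tau$ is computed in the metric $\Omega_\tau$. Since $\bar K\ge0$, the inequality \eqref{Kineq} holds with $\kappa'=\tau\kappa$. The derivative of $G_\tau$ at $w_\tau$ is $J^\tau L_\tau$, where $L_\tau$ is the corresponding operator of section~\ref{s:squares}. Lemma 1 therefore applies at every $\tau$.

\paragraph{Continuity.}
Let $\zeta$ be the function \eqref{zeta} for $L_\tau$. For small $\varepsilon>0$,
\[
G_{\tau'}(w_\tau+\varepsilon\zeta)\ge C^{-1}\varepsilon-C\varepsilon^2-C|\tau'-\tau|\,,
\]
which is positive when $\tau'$ is close to $\tau$. For such $\tau'<\tau$ we get $w_\tau\le w_{\tau'}\le w_\tau+\varepsilon\zeta$.

As $\tau'\downarrow\tau$, the functions $w_{\tau'}$ increase to a solution of $G_\tau=0$ between $w_*$ and $w_\tau$. By minimality this limit is $w_\tau$. The convergence is locally uniform by elliptic estimates, and uniform because $w_*\to0$ at infinity. Hence $\tau\mapsto w_\tau$ is continuous in the supremum norm.

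\paragraph{Conclusion.}
The set of $\tau$ with $w_\tau=0$ is closed and contains $0$. Let $\tau$ belong to it and put $w=w_{\tau'}$. Expanding $G_{\tau'}(w)=0$ gives $|L_\tau w|\le C(|\tau'-\tau|+|w|)|w|$. By Lemma 1,
\[
\sup|w|\le C\left(|\tau'-\tau|+\sup|w|\right)\sup|w|\,.
\]
For $\tau'$ close to $\tau$, continuity forces $w=0$. The set is therefore also open, so it contains $\tau=1$, and $w_*=0$. This proves uniqueness in (b), and in (c) for non-exceptional $P$.

\section{The limiting case $n\xi=M_P^2$}\label{s:crit}

Now let $\kappa n=1$. The asymptotic metric is $\lambda(\rmd t^2+\rmd\theta^2)$, a cylinder of radius $\sqrt\lambda$. In physical units the value $\lambda=n$ is the radius $\sqrt n/(g\sqrt\xi)=M_P/g\xi$.

\paragraph{A sum rule.}
Multiply \eqref{master} by $\partial_tv$ and integrate over a large disc. By \eqref{decay}, $\partial_tv\to-2n$ and $\partial_\theta v\to0$ at infinity, so
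\[
\int s\Omega\,\partial_tv\,\rmd^2z=-\frac14\oint\left[(\partial_tv)^2-(\partial_\theta v)^2\right]\rmd\theta\ \longrightarrow\ -2\pi n^2\,.
\]
On the other hand, differentiating \eqref{Omega} gives
\[
s\Omega\,\partial_tv=n\,\partial_t\Omega+2\mu\Omega\Big(n+\Re\sum_j\frac{p_j}{z-p_j}\Big)\,.
\]
On the disc, $\int\partial_t\Omega\,\rmd^2z=\oint r^2\Omega\,\rmd\theta-2\int\Omega\,\rmd^2z$. Using $r^2\Omega\to\lambda$ and $\int(1-\mu)\Omega\,\rmd^2z\to2\pi n$, we find
\begin{equation}\label{sumrule}
\pi n(\lambda-n)=\int_\C\mu\,\Omega\,\Re\sum_j\frac{p_j}{p_j-z}\,\rmd^2z\,.
\end{equation}
The integrand is $O(r^{-3})$, so the integral converges absolutely. It has no definite sign, and a further argument is needed to find the range of $\lambda$.

\paragraph{Several centres.}
Fix a non-exceptional $P$, and let $\Lambda$ be the set of $\lambda$ for which a string $v_\lambda$ exists. It contains $(n,\infty)$. A string is a subsolution for every larger $\lambda$. By Lemma 2 and uniqueness, $\Lambda$ is therefore an interval on which $v_\lambda$ increases with $\lambda$.

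This interval is open. Indeed, insert $v_\lambda-\varepsilon\zeta$ in \eqref{master} with parameter $\lambda'$, and divide by the conformal factor of $v_\lambda$. The left side minus the right side is at most
\[
-m_1\varepsilon+C\varepsilon^2+C|\lambda'-\lambda|\,.
\]
So for small $\varepsilon$ we have a subsolution for all $\lambda'$ near $\lambda$. Hence $\Lambda=(\lambda_*,\infty)$ with $0\le\lambda_*\le n$.

Let $\lambda\downarrow\lambda_*$, and fix a circle $r=r_0$ enclosing the roots. Suppose that the minimum of $u_\lambda$ on this circle stays bounded. Then $v_\lambda$ is uniformly bounded below inside the circle, being superharmonic, and $u_\lambda$ is uniformly bounded below outside by \eqref{minp}. The decreasing limit $v$ solves \eqref{master} with $\lambda=\lambda_*$. If $\lambda_*=0$, then $v$ is harmonic and bounded above, hence constant, which contradicts $u\le0$. If $\lambda_*>0$, then $v$ is a string, which contradicts $\lambda_*\notin\Lambda$.

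The minimum therefore tends to $-\infty$. Away from the roots, the positive functions $-u_\lambda$ have locally uniformly bounded Laplacians. Harnack's inequality then gives $u_\lambda\to-\infty$ at every point. So $\mu\Omega$ decreases to zero almost everywhere, and the right side of \eqref{sumrule} tends to zero by dominated convergence. We conclude that $\lambda_*=n$.

\paragraph{One centre.}
After a translation, $P=z^n$, and \eqref{sumrule} gives $\lambda=n$. Equation \eqref{master} is now invariant under rotations, so $h=\partial_\theta v=\partial_\theta u$ satisfies $Lh=0$. It tends to zero by the estimate \eqref{decay} for $u$, and hence satisfies \eqref{decay} itself. Thus \eqref{equality} holds, and $X^z=(a+\rmi b)z$ with $a$ and $b$ real. This means
\begin{equation}\label{dpsi}
\rmd\psi=r^2\Omega\,(a\,\rmd t+b\,\rmd\theta)\,.
\end{equation}
Integrating around a circle gives $b=0$. If $a=0$, the second equation in \eqref{equality} gives $h=0$. If $a\ne0$, the third one does. So $u$ depends only on $t$.

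The equation for $u(t)$ has a first integral, whose value is fixed by $u,u'\to0$:
\begin{equation}\label{cigar}
u'=2n\sqrt{1-E(u)}\,.
\end{equation}
Its negative solution is unique up to a shift of $t$, that is, a rescaling of $z$. For this solution $v'=u'-2n=O(E)$ decays exponentially as $t\to-\infty$. So $v$ is bounded near $z=0$ and extends smoothly there, and the string exists. For $k=\rho-1$ it is Linet's solution \cite{Linet90}. This completes the proof of the theorem.

\section{Two consistency checks}

Kim and Kim \cite{KK} give the circumference of the symmetric cylinder in the minimal model as $\sqrt{32\pi^3G}\,n/g$. With $M_P^{-2}=8\pi G$ and $\xi=M_P^2/n$, our value is $2\pi M_P/g\xi=2\pi n\sqrt{8\pi G}/g$, which agrees. The theorem shows that this number is the sharp lower bound for all configurations, and that corrections to the K\"ahler potential do not change it.

The solution \eqref{cigar} also tests the coefficients in \eqref{R}. Rescaling $z$ produces the zero mode $h=u'$, for which every square must vanish. Take $X=2\partial_t$. Since $r^2\Omega=nE$, we have $\dv X=2\kappa sh$, as required. The field $X$ is conformal and parallel to $\nabla u$, and $X\cdot\nabla u=2h$. The remaining condition $\nabla h+sX=0$ is $u''=-2nsE$, which is the field equation.

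\section{Compact transverse space}

If $\Sigma$ is compact and $\phi\not\equiv0$, then \eqref{Keq} and the Gauss--Bonnet theorem show that a non-vacuum solution is a sphere with $\kappa n=2$. Such solutions were embedded in supergravity in \cite{BRSU}. For the minimal K\"ahler potential the following is known \cite{Yang,FPY,stages}. A solution of given area exists if and only if the area exceeds $2\pi n$ and the zeros satisfy one of two conditions: all have multiplicity less than $n/2$, or there are two of multiplicity $n/2$. In the first case the solution is unique \cite{stages}. In the second case uniqueness is known among rotationally symmetric solutions, and was conjectured in general (see \cite{Yao}).

Our identity covers the second case, by an argument of Matsushima type (compare \cite{AGGP}). Place the zeros at $0$ and $\infty$, so that $P=z^{n/2}$. The maximum principle gives $u<0$. The harmonic function $\log\Omega-\kappa(v-k)$ is bounded, so \eqref{Omega} holds.

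The function $h=\partial_\theta v$ is smooth on the sphere and satisfies $Lh=0$. Moreover $\kappa\int sh=\int\partial_\theta\Omega\,\rmd^2z=0$, so the potential $\psi$ exists. Integrating \eqref{pointwise} gives \eqref{equality}. The holomorphic vector field vanishes at both poles, and the argument following \eqref{dpsi} shows that $u=u(t)$.

The first integral is now $u'^2=n^2(1-E/E_0)$, where $E_0=n/2\lambda<1$ is the maximum of $E$. With $y=E/E_0$, the area is
\begin{equation}
\pi n\int_0^1\frac{\rmd y}{s\sqrt{1-y}}\,,
\end{equation}
where $s$ is evaluated at $E=yE_0$. As $s$ decreases with $E$, the area increases strictly with $E_0$. It therefore determines the solution up to a rescaling of $z$.

\section{Discussion}

We have classified the complete static supersymmetric strings of the $D$-term model with one Higgs field. The string of \cite{DKV} exists as a complete non-compact solution exactly for $|n|\xi\le M_P^2$, and it is the only one whose Higgs field vanishes at a single point.

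The theorem also gives the moduli spaces, as sets. The coordinate change $z\to az+b$ replaces $P$ by $a^{-n}P(az+b)$ and $\lambda$ by $|a|^{2-2\beta}\lambda$. For $n\xi<M_P^2$ we can set $\lambda=1$. The strings are then labelled by the $n$ complex coefficients of $P$, up to Euclidean motions, as in the rigid theory. No additional branch appears at any deficit angle below $2\pi$.

For $n\xi=M_P^2$, the constant $\lambda$ is invariant, and the overall scale of the roots is a coordinate choice. The multi-centre strings are labelled by a point of the weighted projective space $\mathbb{P}(2,3,\dots,n)$ and a radius greater than $M_P/g\xi$. The radius thus replaces the overall separation as a modulus: the strings cannot be separated without widening the cylinder.

Our global arguments use the ordering of solutions of a single scalar equation, so they do not extend directly to several vector multiplets. We have also not addressed the conjectured identification of $D$-term strings with D-strings \cite{DKV}.

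\end{document}
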